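\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\n{\mathfrak{n}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\z{\mathfrak{z}}
\newcommand\mum{\boldsymbol\mu_{m^\infty}}
\newcommand\mul{\boldsymbol\mu_{\ell^\infty}}
\newcommand\mud{\boldsymbol\mu_{d^\infty}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A criterion for roots of unity in iterated extensions}
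\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a rational function over a field $K$, and let $K(\phi^{-\infty}(b))$ be the field generated by the iterated preimages of a point $b$. Hamblen and Jones found three families of maps for which, whatever the field $K$ and the non-exceptional point $b$, a finite extension of $K(\phi^{-\infty}(b))$ contains all $m$-power roots of unity. We characterize the maps with this property in characteristic zero. Apart from certain Latt\`es maps, they are those for which an iterate, possibly lifted through a Galois cover of the line, satisfies an explicit multiplicative identity supported on periodic critical points. For polynomials the criterion becomes a decomposition of an iterate of bounded order, and for quadratic rational maps it becomes a list of three critical orbit relations. A map of degree $20$ shows that the analogous decomposition condition is not necessary for general rational functions.
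\end{abstract}

\maketitle

\section{Introduction}

Iterated preimages under a rational function generate a dynamical counterpart of the division fields of an algebraic group. Division fields contain many roots of unity, and it is natural to ask how often their dynamical counterparts do. For a field $K$, a map $\phi\in K(x)$ of degree $d\ge2$, and $b\in\PP^1(K)$, put $\phi^{-\infty}(b)=\bigcup_{n\ge0}\phi^{-n}(b)$, and call $b$ \emph{exceptional} if this set is finite. Write $\mum$ for the group of roots of unity of order dividing a power of $m$. The following question is due to Hamblen and Jones \cite[Question 1.1]{HJ}.

\begin{question}\label{quest}
For which $\phi$, $b$ and $m\ge 2$ does $\mum$ lie in a finite extension of $K(\phi^{-\infty}(b))$?
\end{question}

Their main theorem \cite[Theorem 1.2]{HJ} gives three conditions under which this holds for every non-exceptional $b$, over any field of characteristic not dividing $d$. The first is that $\phi$ be conjugate to a function of $x^m$ for which $0$ and $\infty$ are periodic. The other two are that $m\mid d$ and $\phi$ be conjugate to the Chebyshev polynomial $T_d$ or be a flexible Latt\`es map. Our aim is to replace this list by a necessary and sufficient condition.

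Let $\ell$ be a prime, let $\psi\in\overline K(x)$ be separable of degree $D\ge2$, let $t$ be transcendental, and let $x_1,\dots,x_D$ be the solutions of $\psi(x)=t$. For a finite set $S\subset\PP^1(\overline K)$, an \emph{$S$-unit} is an element of $\overline K(x)^\times$ with all zeros and poles in $S$. We say that $\psi$ \emph{extracts $\ell$th roots} if there is a set $S$ of at least two fixed points of $\psi$ such that every $S$-unit $u$ satisfies an identity
\begin{equation}\label{extract}
u(t)=\bigl(u_1(x_1)\,u_2(x_2)\cdots u_D(x_D)\bigr)^{\ell}
\end{equation}
with $S$-units $u_1,\dots,u_D$. This amounts to the solvability in integers of a linear system that can be read off from the monodromy of $\psi$ (Lemma \ref{linear}).

A \emph{lift} of $\phi$ is a map $\psi\in\overline K(x)$ such that
\[
\theta\circ\psi=\phi^n\circ\theta\qquad\text{and}\qquad \overline K(\theta,\psi)=\overline K(x)
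\]
for some $n\ge1$ and some Galois cover $\theta:\PP^1\to\PP^1$ over $\overline K$. We call $\deg\theta$ the \emph{index} of the lift. The lifts of index one are the conjugates of the iterates of $\phi$.

Finally, a Latt\`es map in characteristic zero is the quotient of a map $P\mapsto aP+Q$ on an elliptic curve by a finite group of automorphisms \cite[Theorem 3.1]{Mil}. Here $a$ is an endomorphism of degree $d$, and we write $a+\bar a\in\Z$ for its trace. Our main result is the following.

\begin{theorem}\label{main}
Let $k$ be a finitely generated field of characteristic zero, let $\phi\in k(x)$ have degree $d\ge2$, and let $m\ge2$. The following are equivalent:
\begin{enumerate}
\item For every field $K\supseteq k$ and every non-exceptional $b\in\PP^1(K)$, the group $\mum$ lies in a finite extension of $K(\phi^{-\infty}(b))$.
\item The same holds for one finitely generated field $K\supseteq k$ and one $b\in K$ transcendental over $k$.
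\item For each prime $\ell\mid m$, either some lift of $\phi$ extracts $\ell$th roots, or $\phi$ is a Latt\`es map and $\ell$ divides both $d$ and $a+\bar a$.
\end{enumerate}
Moreover, {\rm(1)} holds over a field $k$ of any characteristic if $\phi$ is separable and, for each prime $\ell\mid m$, some lift of $\phi$ extracts $\ell$th roots.
\end{theorem}

In particular, a non-Latt\`es map over $k$ as in the theorem can satisfy (1) only if each prime $\ell\mid m$ divides both $d$ and the ramification index of some periodic critical point (Corollary \ref{critical}). For polynomials and for quadratic maps we make the criterion completely explicit.

\begin{theorem}\label{poly}
In Theorem \ref{main}, suppose that $\phi$ is a polynomial and $m=\ell$ is prime. Then {\rm(1)--(3)} hold if and only if one of the following does:
\begin{enumerate}
\item[(a)] $\phi$ is conjugate over $\overline k$ to $\pm T_d$, and $\ell\mid d$;
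\item[(b)] $\phi^n=g\circ x^\ell\circ h$ for some $n\le1+\log_2(d+2)$ and some $g,h\in\overline k[x]$ such that $h$ vanishes at a periodic point of $\phi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{quad}
In Theorem \ref{main}, suppose that $d=2$ and $\phi$ is not a Latt\`es map. Then {\rm(1)--(3)} hold if and only if $m$ is a power of $2$, one critical point $c$ is periodic, and the other critical point $c'$ satisfies one of the following:
\[
{\rm(a)}\ c'\text{ is periodic};\qquad {\rm(b)}\ \phi^2(c')=\phi^2(c);\qquad {\rm(c)}\ \phi^2(c')=\phi^3(c').
\]
\end{theorem}

For instance, $(x^2-1)/(x^2+1)$ has only one periodic critical point, but it falls under case (b).

Several special cases were known. Pink \cite{Pink} determined the constant field of $k(\phi^{-\infty}(t))$ for quadratic polynomials. Adams and Hyde \cite{AH} did so for unicritical polynomials, and showed that for every polynomial it lies in $k(\mud)$. Fari\~na-Asategui \cite[Theorem 2]{FA} proved that the constant field is finite over $k$ when the geometric Galois group is a branch group, and Zhu \cite{Zhu} verified this hypothesis for polynomials whose finite critical points all wander. Peng \cite{Peng} verified it for post-critically finite non-Latt\`es quadratic maps with no periodic critical point. He also found an infinite cyclotomic constant field for $(-3x^2+4x-1)/(4x-1)$, which is an instance of Theorem \ref{quad}(c). The sufficiency of Theorem \ref{quad}(a) is in \cite{HJ}.

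The sufficiency of \eqref{extract} is proved by the method of \cite[Theorem 2.1]{HJ}, and the main work lies in the converse. After passing to a suitable lift, we show that the relations among the Galois actions on different subtrees are governed by a virtually nilpotent quotient of the Galois group. Roots of unity force this quotient to have a non-zero $\ell$-adic Lie algebra. Passing from the children of a vertex to the vertex itself is a contraction on this Lie algebra, and Kummer theory turns the contraction into the identity \eqref{extract}.

Each new map also gives new deeply ramified extensions. If $K/\Q_p$ is finite and $\phi\in K(x)$ satisfies (3) with $m=p$, then \cite[Lemma 3.3]{HJ} shows that all higher ramification groups of $K(\phi^{-\infty}(b))/K$ are infinite for non-exceptional $b$.

Theorem \ref{main} settles the version of Question \ref{quest} treated in \cite{HJ}, in which the field and the basepoint are arbitrary. It does not exclude extra roots of unity at an individual algebraic basepoint. Over number fields we expect that there are essentially none, but we do not prove this.

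\begin{conjecture}
Let $K$ be a number field, $\phi\in K(x)$ a map of degree at least two, and $b\in\PP^1(K)$. If $\mum$ lies in a finite extension of $K(\phi^{-\infty}(b))$, then $\phi$ satisfies condition {\rm(3)} of Theorem \ref{main}.
\end{conjecture}

Section \ref{unity} proves sufficiency and treats power maps, Chebyshev polynomials and Latt\`es maps. Section \ref{groups} studies the Galois groups of all other maps, and Section \ref{necessity} completes the proof of Theorem \ref{main}. Section \ref{families} contains the proofs of Theorems \ref{poly} and \ref{quad}, followed by examples.

\section{Roots of unity in iterated extensions}\label{unity}

Let $k$ be a field and let $\phi\in k(x)$ be separable of degree $d\ge2$. Let $P$ be the set of points $\phi^n(c)$ with $n\ge1$ and $c$ critical. Since $P$ is a finite union of forward orbits, it meets each backward orbit in a finite set.

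Let $t$ be transcendental over $k$, let $k_n$ be the algebraic closure of $k$ in $k(\phi^{-n}(t))$, and put $k_\infty=\bigcup k_n$. We call $\phi$ \emph{$m$-cyclotomic} if $\mum$ lies in a finite extension of $k(\phi^{-\infty}(t))$, or equivalently if $[k_\infty(\mum):k_\infty]<\infty$. This property is unchanged by finite extensions of $k$, and it holds for $m$ if and only if it holds for each prime factor of $m$. If $k$ is finitely generated of characteristic zero, then $\Gal(k(\mul)/k)$ is open in $\Z_\ell^\times$. In that case
\begin{equation}\label{unbounded}
\text{$\phi$ is $\ell$-cyclotomic}\ \Longrightarrow\ \text{the $\ell$-part of $[k_n:k]$ is unbounded.}
\end{equation}

\begin{lemma}\label{generic}
Each of conditions {\rm(1)} and {\rm(2)} of Theorem \ref{main} is equivalent to $\phi$ being $m$-cyclotomic, and for {\rm(1)} this holds over any field $k$. A lift of $\phi$ is $m$-cyclotomic if and only if $\phi$ is.
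\end{lemma}

\begin{proof}
Taking $K=k(t)$ and $b=t$ shows that (1) implies that $\phi$ is $m$-cyclotomic, and that this implies (2). Conversely, (2) implies that $\phi$ is $m$-cyclotomic, because the algebraic closure of a field in a finitely generated extension is finite over it.

Suppose that $\phi$ is $m$-cyclotomic and $b$ is not exceptional. Choose $b'\in\phi^{-\infty}(b)$ outside $P$. Away from the critical values of $\phi^n$, the curve with function field $k(\phi^{-n}(t))$ is a component of the $d^n$-fold fibre power of $\phi^n$. It therefore has a point above $b'$ defined over $K(\phi^{-n}(b'))$, and so this field contains $k_n$. Thus $k_\infty\subseteq K(\phi^{-\infty}(b))$, which gives (1).

Let $\psi$ be a lift, and enlarge $k$ so that $\psi$ and $\theta$ are defined over $k$. The field $k(\theta,\psi^j)$ contains $\theta\circ\psi$ and $\psi^{j-1}\circ\psi$. By induction on $j$ it contains $\psi$, and so equals $k(x)$. In particular the iterates of $\psi$ are lifts. If $\theta(s)=t$, each $y\in\psi^{-j}(s)$ is therefore given by one fixed rational expression in $\theta(y)$ and $s$. Hence $\theta$ maps $\psi^{-j}(s)$ bijectively to $\phi^{-nj}(t)$, and
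\begin{equation}\label{liftfield}
k(\psi^{-\infty}(s))=k(s)(\phi^{-\infty}(t)).
\end{equation}
This proves the last assertion.
\end{proof}

\subsection{Maps that extract roots}

\begin{theorem}\label{suff}
If $\psi\in k(x)$ extracts $\ell$th roots, then $\psi$ is $\ell$-cyclotomic.
\end{theorem}

\begin{proof}
We may assume that $\ell\ne\operatorname{char}k$ and $S\subset\PP^1(k)$. For an $S$-unit $u\in k(x)$, rescaling the $u_i$ gives $u(t)=c\prod u_i(x_i)^\ell$ with $u_i\in k(x)$ and $c\in\overline k^\times$. Every $y\in\psi^{-\infty}(t)$ is transcendental over $k$. So the same identity, with the same $c$, holds for $y$ and a suitable ordering of its preimages.

Let $\mathcal R$ be the multiplicative group generated by the quotients $u(y)/u(y')$, where $u\in k(x)$ is an $S$-unit and $y,y'\in\psi^{-\infty}(t)$. The constant $c$ cancels in such a quotient, so every element of $\mathcal R$ has an $\ell$th root in $\mathcal R$. If $u$ is non-constant, then $u(t)/u(x_1)$ is a non-constant element of $k(x_1)$. It has $\ell^j$th roots $w_j\in\mathcal R$, and their degrees over $k(x_1)$ are unbounded. All conjugates of $w_j$ lie in $k(\psi^{-\infty}(t))$, and their ratios are roots of unity of unbounded $\ell$-power order.
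\end{proof}

The simplest source of the identity \eqref{extract} is a factor $x^\ell$ anywhere in an iterate. The case $h=x$ below is the first family of \cite{HJ}.

\begin{lemma}\label{factor}
Suppose that $\phi^n=g\circ x^\ell\circ h$ with $g,h\in\overline k(x)$, and that $h(\alpha)=0$ and $h(\beta)=\infty$ for periodic points $\alpha,\beta$ of $\phi$. Then an iterate of $\phi$ extracts $\ell$th roots.
\end{lemma}

\begin{proof}
After composing $g$ with an iterate of $\phi$ and conjugating, we may assume that $\alpha=0$ and $\beta=\infty$ are fixed by $\phi^n$. Then $g$ and $h$ also fix $0$ and $\infty$. For any $f$ fixing these two points, the product of the solutions of $f(x)=y$ is a constant multiple of $y$. Up to constants, $t$ is thus the product of the elements $w\in g^{-1}(t)$, and a chosen $\ell$th root of each $w$ is the product of its preimages under $h$. This is \eqref{extract} for $u=x$, which suffices for $S=\{0,\infty\}$.
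\end{proof}

For the rest of the paper, $k$ is finitely generated of characteristic zero. We put $C=\overline k$ and fix an embedding $C\subset\C$.

Let $\alpha$ be a fixed point of $\psi$, with ramification index $e_\alpha$. Each place of $C(x_1,\dots,x_D)$ above $t=\alpha$ determines the set $A$ of indices $i$ such that $x_i$ takes the value $\alpha$ there. We call these sets \emph{$\alpha$-cycles}. They have $e_\alpha$ elements and are permuted transitively by the monodromy group. Let $U_\alpha\subseteq\Q^D$ be the span of their indicator vectors. It is an invariant subspace containing the constant vectors.

\begin{lemma}\label{linear}
Let $S$ be a set of fixed points of $\psi$, let $u,u_1,\dots,u_D$ be $S$-units, and put
\[
r^\alpha=(\ord_\alpha u-\ell\ord_\alpha u_i)_{1\le i\le D}\qquad(\alpha\in S).
\]
Then \eqref{extract} holds up to a constant if and only if $r^\alpha$ is orthogonal to $U_\alpha$ for every $\alpha\in S$. If $\psi$ extracts $\ell$th roots using $S$, then for each $\alpha\in S$ every integer vector in $U_\alpha$ has coordinate sum divisible by $\ell$. In particular $\ell\mid e_\alpha$ and $\ell\mid D$.
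\end{lemma}

\begin{proof}
Both sides of \eqref{extract} are units at places not above $S$. Consider a place above $\alpha\in S$, with ramification index $\omega$ over $C(t)$ and $\alpha$-cycle $A$. The only point of $S$ in $\psi^{-1}(\alpha)$ is $\alpha$. The two sides therefore have orders $\omega\ord_\alpha u$ and $(\omega\ell/e_\alpha)\sum_{i\in A}\ord_\alpha u_i$, and these agree exactly when $\sum_{i\in A}r_i^\alpha=0$. For the second assertion, choose $u$ with $\ord_\alpha u=1$. Then every coordinate of $r^\alpha$ is $1$ modulo $\ell$.
\end{proof}

\begin{corollary}\label{critical}
If a lift of $\phi$ extracts $\ell$th roots, then $\ell\mid d$, and $\phi$ has a periodic point whose ramification index is divisible by $\ell$.
\end{corollary}

\begin{proof}
If $\theta\circ\psi=\phi^n\circ\theta$ and $\psi(\alpha)=\alpha$, then $\phi^n$ fixes $\theta(\alpha)$ with ramification index $e_\alpha$. Apply Lemma \ref{linear}.
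\end{proof}

\subsection{Power maps, Chebyshev polynomials and Latt\`es maps}

We call $\phi$ \emph{special} if it is a Latt\`es map or is conjugate to $x^{\pm d}$ or $\pm T_d$. By \cite[Sections 3--4]{Mil}, the special maps are the finite quotients of affine maps of a cylinder or torus, and also the maps with a flat canonical orbifold. Hence $\phi$ is special as soon as one of its iterates or lifts is.

\begin{theorem}\label{special}
If $\phi$ is conjugate to $x^{\pm d}$ or $\pm T_d$, then $\phi$ is $\ell$-cyclotomic if and only if $\ell\mid d$, and in that case a lift extracts $\ell$th roots. A Latt\`es map is $\ell$-cyclotomic if and only if $\ell$ divides both $d$ and $a+\bar a$.
\end{theorem}

\begin{proof}
In the first case, $\theta=x$ or $\theta=x+1/x$ gives a lift conjugate to $x^{d^2}$. The constant field of this power map is $k(\mud)$. The claim follows from \eqref{unbounded}, Lemmas \ref{generic} and \ref{factor}, and Theorem \ref{suff}.

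Let $\phi$ be the quotient of $\psi(P)=aP+Q$ under $\pi:\E\to\PP^1$, and enlarge $k$ so that all these data are defined over $k$. No automorphism $\gamma\ne1$ of the elliptic curve $\E$ satisfies $\psi^j\circ\gamma=\psi^j$. So $\pi$ and $\psi^j$ together generate the function field of $\E$, and \eqref{liftfield} holds with $\pi(s)=t$. The constant field of $k(\psi^{-\infty}(s))$ is $k(\E[a^\infty])$, where $\E[a^\infty]=\bigcup_j\ker a^j$. We must therefore decide when $\mul$ lies in a finite extension of this field.

If $\ell$ divides $d$ and $a+\bar a$, then $\ell$ divides the endomorphism $a^2=(a+\bar a)a-d$. Thus $\E[\ell^\infty]\subseteq\E[a^\infty]$, and the Weil pairing supplies $\mul$. If $\ell\nmid d$, then $\Gal(k(\E[a^\infty])/k)$ is a subquotient of $\prod_{p\mid d}\mathrm{GL}_2(\Z_p)$, whose Sylow pro-$\ell$ subgroups are finite. So $\phi$ is not $\ell$-cyclotomic.

In the remaining case, $X^2-(a+\bar a)X+d$ has one unit root and one non-unit root in $\Z_\ell$. Then $\E$ has complex multiplication, and its Tate module is a sum of lines $T'\oplus T''$, with $a$ invertible only on $T''$. The image of Galois is open in $\Aut T'\times\Aut T''$ \cite[\S4.5]{Serre}. Hence a Sylow pro-$\ell$ subgroup of $\Gal(C/k)$ contains an element that is trivial on $T'$ and has infinite order on $T''$. A positive power of this element fixes $\E[a^\infty]$ and has infinite order on $\mul$. So $\phi$ is not $\ell$-cyclotomic.
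\end{proof}

\section{Results on iterated Galois groups}\label{groups}

In this section $\phi$ is not special. For transcendental $y$ put $L(y)=C(\phi^{-\infty}(y))$. This is a Galois extension of $C(y)$, unramified outside $P$. A \emph{branch} is a sequence $\xi=(\xi_n)_{n\ge0}$ with $\xi_0=t$ and $\phi(\xi_{n+1})=\xi_n$.

\subsection{Pulling back covers}

For a finite extension $E$ of $C(t)$ we consider the covers $E(\xi_j)/C(\xi_j)$. If $E/C(t)$ is Galois with ramification index $\nu$ above $p$, then by Abhyankar's lemma the $j$th cover has index $\nu/\gcd(\nu,e)$ above a point of $\phi^{-j}(p)$ of multiplicity $e$. The next two lemmas are variants of results of Pakovich on generalized Latt\`es maps \cite[Theorem 1.2]{Pak}. We prove them in the form we need.

\begin{lemma}\label{pigeon}
For each $r$ there is an integer $n(r)$ with the following property. If $E/C(t)$ is Galois, and for $0\le j\le n(r)$ the cover $E(\xi_j)/C(\xi_j)$ has degree $r$ and genus at most one, then $\phi$ has a lift of index $r$.
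\end{lemma}

\begin{proof}
A Galois cover of $\PP^1$ of genus at most one has at most four branch points. A branch point of the $j$th cover that is not a critical value of $\phi^3$ gives $d^3$ branch points of the $(j+3)$rd. So for $j\le n(r)-3$ all branch points are critical values of $\phi^3$, and the covers fall into finitely many isomorphism classes. If $n(r)$ is large, the covers numbered $j$ and $j+n$ are isomorphic to one cover $\theta:Y\to\PP^1$, for some $j$ and some $n\ge1$. The inclusion $E(\xi_j)\subset E(\xi_{j+n})$ then gives $\psi:Y\to Y$ with $\theta\circ\psi=\phi^n\circ\theta$, and $\theta$ and $\psi$ generate the function field of $Y$. Since $\phi^n$ is not a Latt\`es map, $Y$ has genus zero.
\end{proof}

Call a non-special map \emph{reduced} if all of its lifts have index one.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item If $E/C(t)$ is finite and the genera of the fields $E(\xi_n)$ are bounded, then $\phi$ has a lift of index at least $\min_n[E(\xi_n):C(\xi_n)]$.
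\item Some lift of $\phi$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E_n$ be the Galois closure of $E(\xi_n)/C(\xi_n)$. Since $E_{n+1}\subseteq E_n(\xi_{n+1})$, the degree $[E_n:C(\xi_n)]$ is eventually constant, and from then on $E_{n+1}=E_n(\xi_{n+1})$. By Riemann--Hurwitz these covers have boundedly many branch points, so the $E_n$ have bounded genus. As $[E_{n+1}:E_n]=d$ for large $n$, the genus is then at most one. Apply Lemma \ref{pigeon} with $\xi_n$ in place of $t$.

(2) Given a lift $\psi$, choose $s_j$ with $\theta(s_0)=t$ and $\psi(s_{j+1})=s_j$. Put $E=C(s_0)$ and $\xi_{nj}=\theta(s_j)$. Then $E(\xi_{nj})=C(s_j)$, so every cover $E(\xi_j)/C(\xi_j)$ is Galois of degree $\deg\theta$ and genus zero. Each has at most three branch points, and these are critical values of $\phi^3$ as above.

We claim that $\deg\theta$ is bounded. If $\deg\theta>60$, the group of $\theta$ is cyclic or dihedral, so two points $z_1,z_2$ have ramification index $\nu\ge\frac12\deg\theta$. For $d^j<\nu$, every point of $\phi^{-j}(\theta(z_i))$ is a branch point of the $j$th cover, so this set has at most three elements. The $\theta(z_i)$ lie in a fixed finite set, and $|\phi^{-j}(p)|\to\infty$ for non-exceptional $p$. For large $\nu$, both $\theta(z_i)$ are thus exceptional for $\phi$. Then $z_1,z_2$ are exceptional for $\psi$, so $\psi$ is conjugate to a power map, a contradiction.

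Take a lift $\psi$ of maximal index, and let $\psi'$ be a lift of $\psi$ through $\theta'$. Then $\theta\circ\theta'$ and $\psi'$ satisfy the conditions defining a lift of $\phi$, except that $\theta\circ\theta'$ need not be Galois. Indeed, if $\theta'\circ\psi'=\psi^j\circ\theta'$, the field they generate contains $C(\theta\circ\theta',\psi^j\circ\theta')=C(\theta')$, and so is $C(x)$. The construction above gives covers of genus zero and degree $\deg(\theta\circ\theta')$. By (1) and maximality, $\deg\theta'=1$.
\end{proof}

Iterates of a reduced map are reduced. From here until the end of the proof of Theorem \ref{nec}, we assume that
\begin{equation}\label{standing}
\begin{gathered}
\text{$\phi$ is reduced and has a repelling fixed point,}\\
\text{and all of its periodic critical points are fixed.}
\end{gathered}
\end{equation}

\begin{lemma}\label{nocover}
There is an integer $n_0$ with the following property. If $E/C(t)$ is a finite Galois extension, contained in $L(\xi_{n_0})$ and linearly disjoint from $C(\xi_{n_0})$, then $E=C(t)$.
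\end{lemma}

\begin{proof}
Suppose $E\ne C(t)$. We may assume that its Galois group is simple. Since $E\subseteq L(t)$, this group is a subquotient of $S_d$, so its order $r$ is at most $d!$. Let $g_j$ and $B_j$ be the genus and branch locus of $E(\xi_j)/C(\xi_j)$, for $j\le n_0$. Riemann--Hurwitz gives
\[
r\bigl(\tfrac12|B_j|-2\bigr)\le 2g_j-2\le r|B_j|.
\]
Each iterate of $\phi$ is injective on an infinite forward orbit. So there is a constant $\kappa$ with $|P\cap\phi^{-n}(p)|\le\kappa$ for all $n$ and $p$. As $B_{n_0}\subseteq P$ and $\phi^{n_0-j}(B_{n_0})\subseteq B_j$, we have $|B_{n_0}|\le\kappa|B_j|$. If $g_j\ge2$, then
\[
d^{n_0-j}(2g_j-2)\le2g_{n_0}-2\le\kappa r|B_j|\le4\kappa(r+1)(g_j-1),
\]
so $d^{n_0-j}\le2\kappa(d!+1)$. If $n_0$ is large in terms of $\phi$, this forces $g_j\le1$ for $j\le n(r)$. Lemma \ref{pigeon} then gives a lift of index $r>1$, contrary to \eqref{standing}.
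\end{proof}

\subsection{The action on the tree}

Put $L=L(t)$, $G=\Gal(L/C(t))$ and $\widetilde G=\Gal(L/k(t))$. Let $X=\phi^{-1}(t)$, and for each $x\in X$ choose a $C$-isomorphism $\lambda_x:L\to L(x)$ with $\lambda_x(t)=x$. For a word $v$ in the alphabet $X$, let $\lambda_v$ be the corresponding composite. The map $v\mapsto\lambda_v(t)$ identifies $X^n$ with $\phi^{-n}(t)$. The words are the vertices of the preimage tree, and the empty word $\varnothing$ is its root. The group $G$ acts faithfully on the tree and transitively on the profinite space of branches. Subscripts on groups denote stabilizers, and $G(n)$ is the pointwise stabilizer of $X^n$.

The \emph{section} of $a\in\widetilde G$ at $v$ is $a_v=\lambda_{av}^{-1}a\lambda_v\in\widetilde G$. It has the same restriction to $C$ as $a$. By Galois theory, $s_v(a)=a_v$ defines surjective homomorphisms $\widetilde G_v\to\widetilde G$ and $G_v\to G$, with kernel $F_v=\Gal(L/L(v))$.

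For $g\in G$, let $v*g$ be the automorphism of the tree that sends $vw$ to $v(gw)$ and fixes all other vertices. Then
\begin{equation}\label{conj}
a(v*g)a^{-1}=(av)*(a_vga_v^{-1})\qquad(a\in\widetilde G).
\end{equation}
It follows that the closed subgroup
\[
R_n=\{g\in G: v*g\in G\}\qquad(v\in X^n)
\]
is normal in $\widetilde G$ and independent of $v$. Taking sections shows that $R_{n+1}\subseteq R_n$. Put $R=\bigcap_nR_n$. Then $v*R\subseteq R$ for all $v$. Our goal in this subsection is Theorem \ref{nilp}, which describes $G/R$.

We need one result from complex dynamics. Let $J$ be the Julia set of $\phi$ and $\rho$ its measure of maximal entropy.

\begin{theorem}[Levin {\cite[Theorem 1]{Lev}}; see also {\cite[Theorem 2.1]{DFG}}]\label{levin}
Let $\phi$ be non-special and let $\Omega$ be a disc centred at a point of $J$. Consider a family of holomorphic maps $\sigma:\Omega\to\PP^1(\C)$ with $\sigma^{-1}(J)=J\cap\Omega$ and $\sigma^*\rho=\rho|_\Omega$. If the family is normal and has no constant limit function, then it is finite.
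\end{theorem}

\begin{lemma}\label{pairs}
If $\xi\ne\eta$ are branches, then the orbit $G_\xi\eta$ is open.
\end{lemma}

\begin{proof}
Let $g_n$ be the genus of $C(\xi_n,\eta_n)$ and $\Delta_n$ its degree over $C(t)$. Suppose first that some $g_j\ge2$. For $n\ge j$, Riemann--Hurwitz and Riemann's inequality \cite[Corollary 3.11.4]{Sti} give
\[
\Delta_n/\Delta_j\le g_n\le(\Delta_n/d^n-1)^2.
\]
Hence $\Delta_n\ge d^{2n}/\Delta_j$. Since $\Delta_{n+1}/\Delta_n$ is an integer not exceeding $d^2$, it equals $d^2$ for all large $n$. For large $n$, the $G$-orbit of $(\xi,\eta)$ therefore contains every pair of branches through $(\xi_n,\eta_n)$, which proves the lemma in this case.

Suppose now that every $g_n\le1$. We show that $\xi=\eta$. By Lemma \ref{reduce}(1), each $\eta_j$ lies in $C(\xi_0,\xi_1,\dots)$. Let $\Omega$ be a small disc about a repelling fixed point, and let $\iota:\Omega\to\Omega$ be the branch of $\phi^{-1}$ fixing that point. For each $j$, the rule $\xi_n\mapsto\iota^{n-j}$ for $n\ge j$ embeds $C(\xi_0,\xi_1,\dots)$ in the field of meromorphic functions on $\Omega$. Let $\sigma_j$ be the image of $\eta_j$ under the $j$th embedding. With $\Phi(\sigma)=\phi\circ\sigma\circ\iota$, we have
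\[
\phi^j\circ\sigma_j=\phi^j,\qquad\Phi(\sigma_{j+1})=\sigma_j,\qquad\sigma_0=\mathrm{id}=\Phi(\mathrm{id}).
\]
The first relation gives $\sigma_j^{-1}(J)=J\cap\Omega$ and $\sigma_j^*\rho=\rho|_\Omega$.

We check the remaining hypotheses of Theorem \ref{levin}; compare \cite[Lemma 2.3]{DFG}. The measure $\rho$ has continuous local potentials, so its pullback is continuous under locally uniform convergence. As $\rho(\Omega)>0$, no limit of the $\sigma_j$ is constant. If the family were not normal, Zalcman's lemma would give a non-constant meromorphic function $f$ on $\C$ that is a limit of maps $\sigma_{j_i}(z_i+\varepsilon_iz)$ with $\varepsilon_i\to0$. Since $\rho$ has no atoms, $f^*\rho=0$. This is impossible, because $f(\C)$ meets $J$ by Picard's theorem.

The set $\{\sigma_j\}$ is thus finite, so $\sigma_j$ is periodic under $\Phi$ for infinitely many $j$. As $\Phi^j(\sigma_j)$ is the fixed point $\mathrm{id}$, we get $\sigma_j=\mathrm{id}$ for these $j$. That is, $\eta_j=\xi_j$ for infinitely many $j$.
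\end{proof}

\begin{lemma}\label{sections}
Let $H$ be a closed subgroup of $G$ that is normalized by an open subgroup $U$ and moves the branch $\eta$. Then $H\eta$ is open, and $s_v(H_v)=G$ for $v=\eta_j$ and all large $j$.
\end{lemma}

\begin{proof}
The set $H\eta$ is stable under $U_\eta$ and contains some $\eta'\ne\eta$. Since $U_\eta$ has finite index in $G_\eta$, Lemma \ref{pairs} shows that $U_\eta\eta'$ is open. So $H\eta$ is open. For $v=\eta_j$ with $j$ large, the group $M=s_v(H_v)$ is therefore transitive on branches.

Assume for the moment that $M$ is normal in $G$, and let $w\in X^{n_0}$. We claim that the normal subgroup $s_w(M_w)=s_{vw}(H_{vw})$ is all of $G$. If not, it lies in a proper open normal subgroup $B$. As $G/M\cong G_w/M_w$, the group $M\cdot s_w^{-1}(B)$ is a proper open normal subgroup of $G$. It is transitive on $X^{n_0}$ and contains $F_w$. Its fixed field is thus linearly disjoint from $C(w)$ and contained in $L(w)$, contradicting Lemma \ref{nocover}.

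If $H$ is normal in $G$, so is $M$, and the lemma follows. In general, apply this case to an open normal subgroup contained in $U$. It shows that $s_v(U_v)=G$ for large $j$, so that $M$ is again normal.
\end{proof}

The commutator arguments in the next proof are standard for subdirect products; compare \cite{BM}.

\begin{lemma}\label{quotients}
Every $R_n$ is non-trivial. If $H$ is a non-trivial closed normal subgroup of $G$, then $G/H$ is virtually nilpotent.
\end{lemma}

\begin{proof}
We first show that if $\xi\ne\eta$, then some $F_{\xi_n}$ moves $\eta$. Otherwise $\eta_i\in L(\xi_n)$ for all $i$ and $n$. Fix $i$, and let $E_n\subseteq L(\xi_n)$ be the Galois closure of $C(\xi_n,\eta_i)/C(\xi_n)$. As in Lemma \ref{reduce}, there is $j$ such that for $n\ge j$ we have $E_n=E_j(\xi_n)$, of constant degree over $C(\xi_n)$. Lemma \ref{nocover}, with $\xi_j$ in place of $t$, gives $\eta_i\in C(\xi_j)$. Since $i$ was arbitrary, $G_\xi$ fixes $\eta$, contrary to Lemma \ref{pairs}.

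Now fix $v\in X^n$ and a branch $\eta$ through $v$. By compactness there are vertices $w_1,\dots,w_r$ such that every branch avoiding $v$ passes through some $w_i$, and each $F_{w_i}$ moves $\eta$. Choose $j$ larger than the lengths of the $w_i$. The orbit of $\eta$ under $F_{w_i}$ is open, and hence so is its orbit under $F_{w_i}\cap G(j)$. By Lemma \ref{sections} there is a vertex $y$ of $\eta$ such that each group $H_i=F_{w_i}\cap G(j)_y$ has $s_y(H_i)=G$.

The $H_i$ are normal in $G(j)_y$, so $\bigcap H_i$ contains the iterated commutator $[H_1,\dots,H_r]$. Its image under $s_y$ is the $r$th term of the lower central series of $G$. But $G$ is not nilpotent: a central element $z$ gives $G_{z\xi}=G_\xi$ for all $\xi$, so $z=1$ by Lemma \ref{pairs}. Thus $\bigcap H_i\ne1$. Its elements fix every branch avoiding $v$, and so $R_n\ne1$.

For the second assertion, Lemma \ref{sections} and conjugation give $n$ with $s_v(H_v)=G$ for all $v\in X^n$. Put $H'=H\cap G(n)$ and $F_v'=F_v\cap G(n)$. Each $s_v(H')$ is open, so $U=\bigcap_{v\in X^n}H'F_v'$ is open. The groups $F'_v$ are normal in $G(n)$ and have trivial intersection. Hence every $d^n$-fold commutator of elements of $U$ lies in $H'$.
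\end{proof}

For a topologically finitely generated, virtually nilpotent profinite group $H$, let $\Lie_\ell H$ be the $\Q_\ell$-Lie algebra of the Sylow pro-$\ell$ subgroup of an open nilpotent subgroup. This construction is exact. Only primes $\ell\le d$ divide the order of $G$. So a subquotient of $G$ of this kind has a torsion-free open subgroup, and it is finite if $\Lie_\ell$ vanishes on it for all $\ell\le d$.

\begin{theorem}\label{nilp}
The group $G/R$ is topologically finitely generated and virtually nilpotent.
\end{theorem}

\begin{proof}
Let $P_0$ be the set of $q\in P$ such that some $\phi^j(q)$ with $j\ge1$ is a critical value of $\phi$ or has two preimages in $P$. Only finitely many points have two preimages in $P$, so $P_0$ is finite.

Let $q\in P\setminus P_0$ and $p=\phi^n(q)$. Then $p$ is not a critical value of $\phi^n$, and $P\cap\phi^{-n}(p)=\{q\}$. An inertia group above $p$ lies in $G(n)$, and its sections at the vertices of $X^n$ are inertia groups above the points of $\phi^{-n}(p)$. All of these are trivial except the one above $q$. So $R_n$ contains the inertia groups above $q$, for every $n$. The fixed field of $R$ is therefore unramified outside $P_0$, and $G/R$ is topologically finitely generated.

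By Lemma \ref{quotients}, it now suffices to show that the sequence $R_n$ is eventually constant. For $v\in X^n$, the map $g\mapsto v*g$ induces an injection
\begin{equation}\label{inject}
R_n/R_{n+1}\hookrightarrow G(n)R_1/R_1 .
\end{equation}
For large $n$ the target is torsion-free. So we need only show, for each prime $\ell$, that the dimensions of the Lie algebras $\n_n=\Lie_\ell(G/R_n)$ are bounded.

By Lemma \ref{sections}, for large $n$ every $h\in G$ is the section at $v$ of some $r\in(R_1)_v$. For $g\in R_n$ we then have $v*[g,h]=[v*g,r]\in R_1$. So $R_n/R_{n+1}$ is central in $G/R_{n+1}$ for large $n$. Consequently there is a single $N$ such that $U=G(N)$ has nilpotent image in every $G/R_n$. The abelianization of each $\n_n$ is a quotient of the finite-dimensional space $V=(UR/R)^{\rm ab}\otimes_{\widehat\Z}\Q_\ell$. It remains to bound the nilpotency class of $\n_n$.

Let $Y$ be the curve over $k_N$ with function field $k(\phi^{-N}(t))$, with the points above $P_0$ removed. Then $V$ is a Galois-equivariant quotient of $H_1(Y_C,\Q_\ell)$. Spread $Y$ out over a finitely generated ring and take a Frobenius element at a closed point of good reduction, with residue field of size $Q$ prime to $\ell$. By Weil's theorem we obtain $a\in\widetilde G$ whose eigenvalues on $V$ are algebraic, with complex absolute values $Q^{1/2}$ or $Q$. The same is true of every $a'\in aG$, since $G/U$ is finite and so $a'^j\in a^jU$ for some $j\ge1$.

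On the $j$th quotient of the lower central series of $\n_n$, the eigenvalues of any $a'\in aG$ thus have absolute values between $Q^{j/2}$ and $Q^j$. If $c$ is the class of $\n_1$, those on $\n_1$ have absolute value at most $Q^c$. Given $v\in X^n$, choose $a'\in\widetilde G_v$ with $s_v(a')=a$. Then $a'\in aG$, and by \eqref{conj} the injection \eqref{inject} carries the action of $a$ to that of $a'$. So the eigenvalues of $a$ on the kernel of $\n_{n+1}\to\n_n$ also have absolute value at most $Q^c$. By induction this bound holds on every $\n_n$, which therefore has class at most $2c$.
\end{proof}

\section{Necessity of the criterion}\label{necessity}

We keep the notation of Section \ref{groups} and prove the following.

\begin{theorem}\label{nec}
Suppose that $\phi$ satisfies \eqref{standing} and that the $\ell$-part of $[k_n:k]$ is unbounded. Then an iterate of $\phi$ extracts $\ell$th roots.
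\end{theorem}

Put $\n=\Lie_\ell(G/R)$. Our first step is a version, for a single prime, of the finiteness theorem for branch groups in \cite{FA}.

\begin{lemma}\label{nonzero}
Under the hypotheses of Theorem \ref{nec}, $\n\ne0$.
\end{lemma}

\begin{proof}
For $n\ge1$ let $H=\Gal\bigl(k(\phi^{-n-1}(t))/k(\phi^{-n}(t))\bigr)$. The sections of an element of $H$ at the vertices of $X$ fix $k_n$ and $X^{n-1}$. So we have inclusions
\[
G(n)/G(n+1)\subseteq H\subseteq\bigl(G(n-1)/G(n)\bigr)^X,
\]
the first of index $[k_{n+1}:k_n]$. The group on the left contains the image of $(G(n-1)\cap R)^X$. If $\n=0$, then $G(n-1)R/R$ has order prime to $\ell$ for large $n$. Then $[k_{n+1}:k_n]$ is prime to $\ell$ for large $n$, contrary to hypothesis.
\end{proof}

\subsection{A contraction on the Lie algebra}

Fix $N$ such that $G(N)R/R$ is torsion-free and nilpotent. For $j\ge N$, let $\mathcal N_j$ be the Sylow pro-$\ell$ subgroup of $G(j)R/R$. The sets $\log\mathcal N_j$ form a basis of neighbourhoods of $0$ in $\n$. For $g\in G(N)$, write $\log g$ for the logarithm of the component of $gR$ in $\mathcal N_N$.

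The map $G(1)\to(G/R)^X$ given by sections has kernel $\prod_xx*R$, which is contained in $R$. Let $\mathcal H$ be the Sylow pro-$\ell$ subgroup of the image of $G(N+1)$ under this map, and let $\h\subseteq\n^X$ be its Lie algebra. The induced surjection $\mathcal H\to\mathcal N_{N+1}$ gives a surjective homomorphism of Lie algebras $\Sigma:\h\to\n$ with
\[
\Sigma\bigl((\log g_x)_{x\in X}\bigr)=\log g\qquad(g\in G(N+1)).
\]

A \emph{configuration} is a family $y=(y_v)$ of elements of $\n$, indexed by all vertices of the tree, such that
\[
(y_{vx})_{x\in X}\in\h\quad\text{and}\quad y_v=\Sigma\bigl((y_{vx})_{x\in X}\bigr)\qquad\text{for all }v.
\]
Configurations form a Lie algebra. The group $G$ acts on them by $(gy)_{gv}=\Ad(g_v)y_v$. Since $\Sigma$ is surjective, a family that satisfies these relations on the words of length at most $n$ extends to a configuration. In particular, every element of $\n$ is the root value $y_\varnothing$ of a configuration.

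\begin{lemma}\label{bounded}
A configuration whose values form a bounded subset of $\n$ is zero.
\end{lemma}

\begin{proof}
Choose $j_0\ge N$ with $\h\cap(\log\mathcal N_{j_0})^X\subseteq\log\mathcal H$. Let $j\ge j_0$ and $(h_x)\in\h\cap(\log\mathcal N_j)^X$. There is $g\in G(1)$ with $g_xR=\exp h_x$ for all $x$. After multiplying $g$ by an element of $\prod_xx*R$, we may assume that every $g_x$ lies in $G(j)$. Then $g\in G(j+1)$, and so $\Sigma((h_x))=\log g\in\log\mathcal N_{j+1}$.

A bounded configuration can be scaled so that all its values lie in $\log\mathcal N_{j_0}$. By induction they then lie in $\log\mathcal N_j$ for every $j$, and so vanish.
\end{proof}

We next transfer this property to an abelian quotient of $\n$.

\begin{lemma}\label{abelian}
There is a $G$-stable subspace $\m$ with $[\n,\n]\subseteq\m\ne\n$ such that:
\begin{enumerate}
\item $\Sigma(\h\cap\m^X)\subseteq\m$;
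\item every configuration that is bounded modulo $\m$ has root value in $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\ge1$ be the class of $\n$, and let $\z$ be the $(c-1)$st term of its upper central series. Then $[\n,\n]\subseteq\z$, and the $c$-fold bracket is a non-zero multilinear map $(\n/\z)^c\to\n$. Let $\m$ be the set of root values of configurations that are bounded modulo $\z$.

This is a subspace, and it is $G$-stable because $G$ is compact. It contains $[\n,\n]$, since the bracket of two configurations takes values in $\z$. Joining $d$ configurations at a new root proves (1). If $\m=\n$, we could choose $c$ configurations, bounded modulo $\z$, whose root values have non-zero $c$-fold bracket. Their bracket would be a non-zero bounded configuration, contrary to Lemma \ref{bounded}. So $\m\ne\n$.

To prove (2), let $y$ be bounded modulo $\m$. Using a linear section, choose a bounded family of elements $h^v\in\h$ with $h^v\equiv(y_{vx})_x$ modulo $\m^X$. By (1), $\Sigma h^v\equiv y_v$ modulo $\m$. Hence the errors
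\[
\varepsilon_{vx}=h^v_x-\Sigma h^{vx}
\]
form a bounded subset of $\m$. Using a basis of $\m$, choose for each $v\ne\varnothing$ a configuration $z^v$ with root value $\varepsilon_v$, in such a way that the $z^v$ are uniformly bounded modulo $\z$. Put
\[
y'_w=\Sigma h^w+\sum_{w=vv',\ v\ne\varnothing}z^v_{v'} .
\]
Then
\[
(y'_{wx})_x=h^w+\sum_{w=vv',\ v\ne\varnothing}(z^v_{v'x})_x,
\]
so $y'$ is a configuration. It is bounded modulo $\z$ by the ultrametric inequality. Thus $\Sigma h^\varnothing=y'_\varnothing$ lies in $\m$, and so does $y_\varnothing$.
\end{proof}

Let $\Lambda$ be the space of $G$-invariant linear forms on $\n/\m$.

\begin{lemma}\label{untwist}
There is $j$ such that, for every linear form $\chi$ on $\n/\m$, there are $\chi_v\in\Lambda$ with
\[
\chi(y_\varnothing)=\sum_{v\in X^j}\chi_v(y_v)\qquad\text{for all configurations }y.
\]
In particular $\Lambda\ne0$.
\end{lemma}

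\begin{proof}
By Lemma \ref{sections}, choose $j$ with $s_v(G(N)_v)=G$ for all $v\in X^j$. By Lemma \ref{abelian}(1), $\chi(y_\varnothing)$ depends only on the image of $y$ in $(\n/\m)^{X^j}$. So it is given by some linear form $(\chi_v)$ on that space. The group $G(N)$ acts trivially on $\n/[\n,\n]$, so it fixes $\chi$, and $G(N+j)$ acts trivially on $(\n/\m)^{X^j}$. We may therefore average $(\chi_v)$ over $G(N)/G(N+j)$. Each $\chi_v$ is then invariant under $s_v(G(N)_v)=G$.
\end{proof}

\subsection{From characters to units}

Let $S_0$ be the set of fixed critical points of $\phi$, and let $\Div^0(S)$ denote the group of divisors of degree zero supported on a set $S$. Let $Y_n$ be the smooth projective curve with function field $C(\phi^{-n}(t))$. We regard $t$ and the vertices $v\in X^n$ as maps $Y_n\to\PP^1$.

\begin{proof}[Proof of Theorem \ref{nec}]
For $\chi\in\Lambda$, the map $\chi\circ\log:G(N)\to\Q_\ell$ is a $G$-invariant homomorphism. As $G/G(N)$ is finite, it extends uniquely to a homomorphism $\hat\chi:G\to\Q_\ell$. By \eqref{standing}, a backward orbit starting outside $S_0$ visits each critical point at most once. So the inertia groups of $G$ outside $S_0$ are finite, and $\hat\chi$ is unramified outside $S_0$.

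Fix a generator of $\Z_\ell(1)$. By Kummer theory, $\hat\chi$ is a $\Q_\ell$-linear combination of the Kummer characters of functions $u(t)$, with $u$ an $S_0$-unit. Let $\delta_\chi\in\Div^0(S_0)\otimes\Q_\ell$ be the corresponding divisor. The map $\chi\mapsto\delta_\chi$ is linear and injective. The character $g\mapsto\hat\chi(g_v)$ of $G_v$ is the same combination of the Kummer characters of the $u(v)$. Since $\phi$ fixes $S_0$ pointwise, $\prod_{x\in X}u(x)$ is a constant multiple of $u(t)$. Hence $\hat\chi(g)=\sum_x\hat\chi(g_x)$ on $G(1)$, and every configuration satisfies
\begin{equation}\label{additive}
\chi(y_v)=\sum_{x\in X}\chi(y_{vx})\qquad(\chi\in\Lambda).
\end{equation}

Choose a $\Z_\ell$-lattice $\Lambda_0$ in $\Lambda$, and put $\|z\|=\max_{\chi\in\Lambda_0}|\chi(z)|_\ell$ for $z\in\n$. We claim that there is $n$ such that
\begin{equation}\label{contract}
\|y_\varnothing\|\le|\ell|_\ell\max_{v\in X^n}\|y_v\|\qquad\text{for all configurations }y.
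\end{equation}
If not, then by scaling and \eqref{additive} there are configurations $y^n$ with $\|y^n_\varnothing\|=1$ and $\|y^n_v\|\le1$ for all $v$ of length at most $n$. Pass to a subsequence along which, for each $v$, the image of $y^n_v$ in the dual space $\Lambda^*$ converges, say to $\bar y_v$. For each $j$, the configurations truncated at length $j$ that have images $\bar y_v$ form a finite-dimensional affine space. It is non-empty because linear subspaces are closed. An inverse limit of such spaces is non-empty, so there is a configuration $y$ with $\|y_\varnothing\|=1$ and $\|y_v\|\le1$ for all $v$. Lemma \ref{untwist}, applied at each vertex, shows that $y$ is bounded modulo $\m$. Then $y_\varnothing\in\m$ by Lemma \ref{abelian}(2), contradicting $\|y_\varnothing\|=1$. This proves \eqref{contract}.

Let $\chi\in\Lambda_0$. By \eqref{contract}, the map $y\mapsto\ell^{-1}\chi(y_\varnothing)$ defines a linear form of norm at most one on a subspace of $(\Lambda^*)^{X^n}$. It extends to the whole space with norm at most one. So there are $\chi_v\in\Lambda_0$ with $\chi(y_\varnothing)=\ell\sum_{v\in X^n}\chi_v(y_v)$ for all $y$. For $g\in G(N+n)$, apply this to a configuration with $y_v=\log g_v$ on the words of length at most $n$. We get $\hat\chi(g)=\ell\sum_v\hat\chi_v(g_v)$ on $G(N+n)$, and hence on $G(n)$. Evaluating on inertia groups gives
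\begin{equation}\label{divisors}
t^*\delta_\chi=\ell\sum_{v\in X^n}v^*\delta_{\chi_v}\qquad\text{on }Y_n .
\end{equation}

It remains to pass from $\ell$-adic divisors to rational functions. Call a subspace $V\subseteq\Div^0(S_0)\otimes\Q_\ell$ \emph{good} if
\[
t^*V_0\subseteq\ell\sum_{v\in X^n}v^*V_0
\]
for some lattice $V_0$ in $V$ and some $n$. Iterating gives the same inclusion with $\ell^j$ and $nj$ in place of $\ell$ and $n$. So the defining inclusion holds for every lattice in $V$ and all sufficiently divisible $n$. A sum of good subspaces is therefore good, and there is a largest good subspace $V$. It is non-zero by \eqref{divisors} and Lemma \ref{untwist}.

The algebra $\Q_\ell^{S_0}$ acts on divisors supported on $S_0$ by multiplying coefficients. It also acts on divisors of $Y_n$ lying above $S_0$: the element $c$ multiplies the part above $t=\alpha$ by $c(\alpha)$. These actions commute with $t^*$ and with each $v^*$, because $v^*[\alpha]$ lies above $t=\alpha$. So $cV$ is good whenever its elements have degree zero, that is, whenever $c\in V^\perp$. By maximality $V^\perp V\subseteq V$, which implies that $V^\perp$ is closed under multiplication. As $1\in V^\perp$, the space $V^\perp$ is spanned by the indicator functions of the parts of a partition of $S_0$. Since $V\ne0$, some part $S$ has at least two points, and $1_SV=\Div^0(S)\otimes\Q_\ell$ is good.

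Take the lattice $\Div^0(S)\otimes\Z_\ell$ and a corresponding $n$. Let $M$ be the finitely generated group $\sum_{v\in X^n}v^*\Div^0(S)$. For $\delta\in\Div^0(S)$, the divisor $t^*\delta=\sum_vv^*\delta$ lies in $M\cap\ell(M\otimes\Z_\ell)=\ell M$. So \eqref{extract} holds for $\phi^n$ and every $S$-unit, up to a constant that can be absorbed into $u_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{generic}, we must show that $\phi$ is $\ell$-cyclotomic exactly when the condition in (3) holds for $\ell$. If a lift extracts $\ell$th roots, then $\phi$ is $\ell$-cyclotomic by Theorem \ref{suff} and Lemma \ref{generic}, in any characteristic. Together with Theorem \ref{special}, this settles the special maps.

Suppose that $\phi$ is non-special and $\ell$-cyclotomic. By Lemma \ref{reduce} it has a reduced lift, and some iterate $\psi$ of that lift satisfies \eqref{standing}. Enlarge $k$ so that $\psi\in k(x)$. Then $\psi$ is $\ell$-cyclotomic, so by \eqref{unbounded} and Theorem \ref{nec} an iterate of $\psi$ extracts $\ell$th roots. This iterate is a lift of $\phi$.
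\end{proof}

\section{Polynomials, quadratic maps, and some examples}\label{families}

\subsection{Polynomials}

Let $\psi$ be a polynomial of degree $D$, and index the $x_i$ by $\Z/D\Z$ so that inertia at infinity acts by $i\mapsto i+1$. We recall some classical facts \cite[Section 2]{ZM}. The fields between $C(\psi)$ and $C(x)$ are generated by polynomials and are determined by their degrees over $C(\psi)$. The set $\mathcal D$ of these degrees is closed under greatest common divisors and least common multiples, and inclusion of fields corresponds to divisibility. The blocks of the monodromy group belonging to $e\in\mathcal D$ are the residue classes modulo $e$. For $e\mid D$, let $V_e\subseteq\Q^D$ be the space of $e$-periodic vectors.

\begin{theorem}[Pakovich--Muzychuk {\cite[Theorem 3.1]{PM}}]\label{pm}
For $e\in\mathcal D$, let $W_e$ be the orthogonal complement in $V_e$ of the spaces $V_{e'}$, where $e'\in\mathcal D$ runs over the proper divisors of $e$. The $W_e$ are mutually orthogonal, and every subspace of $\Q^D$ invariant under the monodromy group is a sum of some of them.
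\end{theorem}

\begin{lemma}\label{polylemma}
If a polynomial $\psi$ extracts $\ell$th roots, then $\psi=g\circ x^\ell\circ h$ for polynomials $g,h$ such that $h$ vanishes at a fixed point of $\psi$.
\end{lemma}

\begin{proof}
Choose $\alpha\in S$ with $\alpha\ne\infty$, and let $\ell^a$ be the largest power of $\ell$ dividing $D$. A residue class modulo $\ell^a$ has size prime to $\ell$, so $V_{\ell^a}\not\subseteq U_\alpha$ by Lemma \ref{linear}. As $V_1\subseteq U_\alpha$, there is $j\ge1$ such that $W=V_{\ell^j}\cap V_{\ell^{j-1}}^\perp$ is not contained in $U_\alpha$.

Let $e_1$ be the least element of $\mathcal D$ divisible by $\ell^j$, and let $e_0\in\mathcal D$ be the least common multiple of its proper divisors in $\mathcal D$. Then $\ell^j\nmid e_0$. Hence $\ell$ divides $e_1/e_0$, and $W\subseteq V_{e_1}\cap V_{e_0}^\perp=W_{e_1}$. By Theorem \ref{pm}, $U_\alpha$ is orthogonal to $W_{e_1}$. So for an $\alpha$-cycle $A$, the number of elements of $A$ in a class modulo $e_1$ depends only on the class modulo $e_0$.

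Write $\psi=g\circ f\circ h$ with $\deg g=e_0$ and $\deg f=e_1/e_0$, and take $i\in A$. We have shown that every solution of $f(y)=f(h(x_i))$ has the form $h(x_{i'})$ with $i'\in A$. All these solutions take the value $h(\alpha)$ at the place defining $A$. Thus $f(y)-f(h(\alpha))$ is a constant multiple of $(y-h(\alpha))^{e_1/e_0}$, and $\psi$ is a polynomial in $(h-h(\alpha))^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Sufficiency follows from Theorem \ref{special} and from Lemma \ref{factor} with $\beta=\infty$. Theorem \ref{special} also gives necessity for special polynomials. Suppose then that $\phi$ is not special, and that a lift $\psi$ with $\theta\circ\psi=\phi^n\circ\theta$ extracts $\ell$th roots. The points of $\theta^{-1}(\infty)$ are exceptional for the non-special map $\psi$. So there is only one of them, and we may take $\theta$ and $\psi$ to be polynomials. Lemma \ref{polylemma} gives a chain
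\[
C(x)\supseteq C(h)\supset C(h(x)^\ell)\supseteq C(\psi),
\]
where $h(\alpha)=0$ and $\psi(\alpha)=\alpha$.

The group $\Theta=\Gal(C(x)/C(\theta))$ fixes $\theta\circ\psi$, so it preserves the Galois extension $C(\psi)$ of $C(\theta\circ\psi)$. It acts faithfully there because $C(\theta,\psi)=C(x)$. It preserves the two middle fields of the chain, since they are determined by their degrees. Their fixed fields $E_1\supset E_0$ lie between $C(\theta)$ and $C(\phi^n\circ\theta)$, and $[E_1:E_0]=\ell$.

The inertia subgroup of $\Theta$ at the place below $x=\alpha$ can only grow as we descend the chain. At both ends its order is the ramification index of $\theta$ at $\alpha$, so it is constant. Hence $E_1/E_0$ is totally ramified below $\alpha$. This gives $\phi^n=g_1\circ x^\ell\circ h_1$, where $h_1$ vanishes at the periodic point $\theta(\alpha)$.

It remains to bound $n$. Zieve and M\"uller \cite[Theorem 1.4]{ZM} prove that if $\phi$ is a non-special polynomial and $f_1\circ f_2=\phi^n$, then
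\[
f_1=\phi^i\circ\hat f_1,\qquad f_2=\hat f_2\circ\phi^j,\qquad \hat f_1\circ\hat f_2=\phi^r
\]
for some $i,j,r\ge0$ with $r\le\log_2(d+2)$. Apply this with $f_2=h_1$. Then $\phi^{i+r}=g_1\circ x^\ell\circ\hat f_2$, and $\hat f_2$ vanishes at a periodic point. If $i=0$ we are done. Otherwise $d^i\mid\ell\deg g_1$ and $\ell\mid d$, so $d^{i-1}\mid\deg g_1$. By the facts recalled above, $\phi^{r+1}$ is then a polynomial in $\hat f_2(x)^\ell$.
\end{proof}

\subsection{Quadratic maps}

\begin{proof}[Proof of Theorem \ref{quad}]
Choose coordinates with $c=0$ and $c'=\infty$, so that $\phi$ is a M\"obius function of $x^2$. Put $p=\phi(c)$ and $p'=\phi(c')$.

We first prove sufficiency. In case (a), Lemma \ref{factor} applies with $h=x$. In case (b) we have $p'=-p\notin\{0,\infty\}$. The function $1-p^2/\phi(x)^2$ has divisor $2[0]+2[\infty]-2\phi^*[0]$, so it equals $h(x)^2$ for some $h$. The second iterate of $\phi$ is a M\"obius function of $h(x)^2$. Also $h(c)=0$, and $h$ has a pole at the periodic preimage of $c$. So Lemma \ref{factor} applies again.

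In case (c) we may assume that $p'$ is not fixed, since otherwise $c'=p'$ and (a) holds. Change coordinates so that $c'=-1$, $p'=0$ and $\phi(p')=\infty$. Then $\phi=a^2(x+1)^2/x$ for some $a\in C^\times$, and $c=1$. The odd map $\psi=a(x+1/x)$ is a lift through $\theta=x^2$. Its critical points $\pm1$ form the fibre above the periodic point $c$, so both are periodic. Case (a) now applies to $\psi$.

Conversely, suppose that (3) holds. By Corollary \ref{critical}, $m$ is a power of $2$ and we may assume that $c$ is periodic. Assume that (a), (b) and (c) all fail. Then $\phi$ is not special, and we reach a contradiction in three steps.

\emph{The map $\phi$ is reduced.} A lift of index greater than one gives Galois covers $E(\xi_j)/C(\xi_j)$ of genus zero, all with the same non-trivial group, and hence with the same list of ramification indices. Consider the branch points whose index is divisible by a given odd prime. All their preimages are again such points, so they are exceptional. The lift has at most one exceptional point, so such a branch point is unique and totally ramified. This is impossible, as a cyclic cover of genus zero has two totally ramified points.

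The indices are therefore $(\nu,\nu)$ or $(2,2,\nu)$, with $\nu$ a power of $2$. For $j\ge1$ the points of largest index occur in pairs, as preimages of points that are not critical values. This excludes $(2,2,\nu)$. So the branch locus of the $j$th cover is $\{p_j,q_j\}$, where $p_j$ is a critical value, $q_j$ is not, and $\{p_{j+1},q_{j+1}\}=\phi^{-1}(q_j)$. Since $\phi^i(p_j)=q_{j-i}$ for $1\le i\le j$, the periodic point $p$ cannot equal $p_j$ for large $j$. Hence $p_j=p'$ and $q_j=-p'$ for large $j$. Then $\phi(p')=-p'$, which implies (c).

\emph{The curves $\phi^n(x)=-\phi^n(y)$ are irreducible.} The $G$-orbits on pairs of words in $X^n$ whose longest common prefix has length $i<n$ correspond to the components of the curve numbered $n-i-1$. Suppose that $n$ is least such that the $n$th curve is reducible. Then $G$ is transitive on each such set of pairs, so the only fields between $C(t)$ and $C(\xi_n)$ are the $C(\xi_i)$.

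We now use an argument of Fried \cite[Proposition 2]{Fri}. Choose $i,j\le n$, with $i+j$ minimal, such that $\phi^i(x)=-\phi^j(y)$ is reducible; thus $i,j\ge1$. If two finite extensions of $C(t)$ are not linearly disjoint, this remains true after intersecting either one with the Galois closure of the other. By minimality, the covers $\phi^i$ and $-\phi^j$ have the same Galois closure, and so the same critical values. The sets of critical values of the iterates of $\phi$ are nested. Hence the set $B$ of critical values of $\phi^i$ satisfies $B=-B$.

Since $c'$ is not periodic, $c'\notin P$ and $p'\ne c$. The set $P$ consists of a cycle and one further forward orbit, so it contains at most one pair of distinct points $\pm q$. Thus $B\subseteq\{c,p',-p'\}$. As (b) fails, $p\ne-p'$, so $p=c$ and $c$ is totally invariant. Then $B\setminus\{c\}=\{p',-p'\}$ is an initial segment of the orbit of $p'$. Again $\phi(p')=-p'$, which implies (c).

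\emph{No iterate of $\phi$ extracts square roots.} Suppose that $\phi^n$ does, using the set $S$. By Lemma \ref{linear}, $S$ lies in the cycle of $c$. Write $\Q^{X^n}=Z_0\oplus\dots\oplus Z_n$ orthogonally, where $Z_0\oplus\dots\oplus Z_j$ is the space of functions of the first $j$ letters. By the previous step, $G$ has $n+1$ orbits on $X^n\times X^n$. So the $Z_j$ are irreducible and pairwise non-isomorphic.

Let $A$ be an $\alpha$-cycle, with $\alpha\in S$, and let $1\le j\le n$. At the place defining $A$, the prefixes of length $j$ of the words in $A$ take the value $\phi^{n-j}(\alpha)$. If this value is not $c$, then it is not critical, and no two of these prefixes are siblings. In that case the indicator vector of $A$ is not orthogonal to $Z_j$, so $Z_j\subseteq U_\alpha$. The vector $r^\alpha$ of Lemma \ref{linear} therefore lies in the sum of those $Z_j$ with $j\ge1$ and $\phi^{n-j}(\alpha)=c$. Distinct points of $S$ give disjoint sets of indices $j$. Since $\sum_\alpha r^\alpha=0$, every $r^\alpha$ vanishes. But the coordinates of $r^\alpha$ are odd when $\ord_\alpha u=1$.

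The first and third steps together contradict (3).
\end{proof}

\subsection{Examples}

\begin{example}[Iterates are needed]
Let $f=x(x-1)^2+1$ and $\phi(x)=f(x)^2$. Then $\phi(1)=1$, and $\phi^2(x)=(h(x)^2+1)^2$ with $h=f\cdot(\phi-1)$. Since $h(1)=0$, Theorem \ref{poly}(b) holds with $\ell=n=2$. It fails for $n=1$. A cubic $h$ would be a multiple of $f$, whose roots are not periodic. A linear $h$ would make $\phi$ symmetric about the only double root of $\phi-1$, namely $1$, but $\phi(0)\ne\phi(2)$.
\end{example}

\begin{example}[Lifts are needed]
The only periodic point of $\phi=(x+1)^6/(64x^3)$ with even ramification index is the fixed point $1$. By Lemma \ref{linear}, no iterate of $\phi$ extracts square roots. However, $\psi=(x+1/x)^3/8$ is a lift through $\theta=x^2$. It fixes $\pm1$ and is a function of $\bigl((x-1)/(x+1)\bigr)^2$. So $\phi$ is $2$-cyclotomic.
\end{example}

\begin{example}[Roots without a power map]
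Put $Q(x)=x+x^2+x^3+x^4$ and
\[
\phi(x)=1+5^5-4^4\,\frac{(Q(x)+1)^5}{Q(x)^4}.
\]
This map has degree $20$ and fixes $1$ and $\infty$. We show that it extracts square roots, although no lift of it has a decomposition as in Lemma \ref{factor} with $\ell=2$.

Write $t=1+5^5-4^4/\tau$, and let $z_j$, for $j\in\Z/5\Z$, be the roots of $z^5-z^4+\tau$. If $x=z_i/z_j$ with $i\ne j$, then $z_i=Q(x)/(Q(x)+1)$ and $\tau=Q(x)^4/(Q(x)+1)^5$. So the twenty ratios $z_i/z_j$ are the solutions of $\phi(x)=t$. The quintic has discriminant $\tau^3(5^5\tau-4^4)$, and $\prod z_j=-\tau$. Hence
\[
\biggl(\prod_{j\in\Z/5\Z}\Bigl(\frac{z_{j+1}}{z_j}-1\Bigr)\Bigl(\frac{z_{j+2}}{z_j}-1\Bigr)\biggr)^2=\frac{5^5\tau-4^4}{\tau}=t-1 .
\]
This is \eqref{extract} for $S=\{1,\infty\}$ and $u=x-1$.

The monodromy group of $\phi$ is $S_5$, acting on ordered pairs. The critical values are $1$, $\infty$ and $q=3126$, with inertia generated by a transposition, a $4$-cycle and a $5$-cycle respectively. The orbit of $q$ is infinite, since $2|x|<|\phi(x)|<\infty$ for $3000\le|x|<\infty$. For any lift, the branch locus of $\theta$ consists of critical values of $\phi^3$ and is mapped into itself by an iterate. So it is empty or equal to $\{1,\infty\}$. The latter is impossible because $1$ has six non-critical preimages. Thus every lift has index one.

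As in the proof of Theorem \ref{nilp}, inertia above $q$ lies in $R$. So $R$ acts on $X$ through a group containing $A_5$, which is transitive. It follows that each $v*R$ is transitive on the descendants of $v$ of any given length. A block of $G$ in $X^n$ that contains both a descendant and a non-descendant of $v$ therefore contains all the descendants of $v$ in $X^n$. So every field between $C(t)$ and $C(\xi_n)$ lies between some $C(\xi_{i-1})$ and $C(\xi_i)$.

Among the groups between $S_3$ and $S_5$, the only inclusion of index two is $S_3\subset S_3\times S_2$. The only quadratic steps in the tower are thus the extensions $C(\xi_i)/C(\xi_i+1/\xi_i)$, which are unramified at $\xi_i=\infty$. A decomposition as in Lemma \ref{factor} would require a quadratic step ramified at both periodic critical points $1$ and $\infty$, so none exists.
\end{example}

\end{document}
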